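\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal constants for Poisson transforms]{The optimal constants in the Poisson transform and Kunze--Stein inequalities on rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 43A85; 22E30; 26D15.}
\keywords{Kunze--Stein inequality; Poisson transform; complex hyperbolic space; best constant}

\begin{abstract}
We find the best constant in the $L^2$ Kunze--Stein inequality on every rank one symmetric space of noncompact type. This follows from a sharp bound, with all cases of equality, for the distribution function of a Poisson transform. The bound extends the inequality of Hang, Wang and Yan to complex, quaternionic and octonionic hyperbolic spaces. The proof uses Chiti's comparison method and Kalaj's recent isoperimetric theorem.
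\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected noncompact simple Lie group with finite center and real rank one, let $K$ be a maximal compact subgroup, and let $X=G/K$, with origin $o$. Thus $X$ is a hyperbolic space over $\K=\R,\mathbb C,\mathbb H$ or $\mathbb O$, of dimension at least two over $\K$. We scale the metric so that the largest sectional curvature is $-1$, and put
\[
n=\dim_{\R}X,\qquad d=\dim_{\R}\K,\qquad Q=n+d-2.
\]
We write $|E|$ for the volume of $E\subset X$. Functions on $X$ are regarded as right $K$-invariant functions on $G$, and Haar measure is chosen so that their integrals over $X$ and $G$ agree.

Let $\partial X$ be the sphere at infinity, $db$ its $K$-invariant probability measure, and $P(x,b)$ the Poisson kernel. For $1<p<\infty$ and $p'=p/(p-1)$, the Poisson transform of $f\in L^p(\partial X)$ is
\[
\PP_pf(x)=\int_{\partial X}P(x,b)^{1/p'}f(b)\,db .
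\]
The function $\varphi_p=\PP_p1$ is a spherical function, and $\Xi=\varphi_2$ is the Harish-Chandra function.

The Kunze--Stein inequality \cite{ks,co1} states that
\begin{equation}\label{1.1}
\|F*w\|_{L^2(G)}\le C\|F\|_{L^s(G)}\|w\|_{L^2(G)},\qquad 1<s<2 .
\end{equation}
For radial functions $F$ on $X$, a theorem of Herz \cite{he} shows that the best constant is $\|\Xi\|_{s'}$. For arbitrary $F\in L^s(X)$, the problem leads to the case $p=2$, $q=s'$ of
\begin{equation}\label{1.2}
\|\PP_pf\|_{L^q(X)}\le C\|f\|_{L^p(\partial X)},\qquad \max(p,p')<q<\infty .
\end{equation}

When $\K=\R$, the inequalities \eqref{1.2} are the conformally invariant extension inequalities. The basic sharp result concerns $p=\frac{2(n-1)}{n-2}$ and $q=\frac{2n}{n-2}$, and reads as follows in Euclidean terms \cite{hwy}.

\begin{theorem}[Hang--Wang--Yan]\label{th1.1}
Let $n\ge3$, and give the unit ball $\mathbb B^n$ and its boundary their normalized measures. The harmonic extension $Hf$ of $f$ satisfies
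\[
\|Hf\|_{L^{2n/(n-2)}(\mathbb B^n)}\le\|f\|_{L^{2(n-1)/(n-2)}(\mathbb S^{n-1})}.
\]
Equality holds exactly for the constants and their conformal images.
\end{theorem}

Other exponents were treated by Chen \cite{ch}, Dou, Guo and Zhu \cite{dgz}, and Gluck \cite{gl}. Their proofs use Euclidean symmetrization or reflections in spheres, which are not available when $\K\ne\R$. On the boundary, the corresponding difficulty was overcome by Frank and Lieb \cite{fl}, who extended Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{li} to the Heisenberg group. Christ, Liu and Zhang \cite{clz1,clz2} obtained quaternionic and octonionic versions.

A second line of work starts from the isoperimetric inequality. Adapting a method of Nicola and Tilli \cite{nt}, Kulikov \cite{ku} proved a sharp bound for the hyperbolic distribution function of a suitably weighted Hardy space function on the disc. Kalaj \cite{ka1} extended this to log-subharmonic functions on real hyperbolic space. In the preprint \cite{ka2} he proved that balls are isoperimetric in every rank one space, and drew consequences for Bergman spaces. These results concern functions $u$ for which $\Delta\log u$ is bounded below by a constant, with equality for the extremals. They do not give the constant in \eqref{1.2}, since $\Delta\log\varphi_p$ is not constant.

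We consider the following question.
\vspace{0.1cm}

\textbf{Problem.} On a general rank one space, is $f=1$ extremal in \eqref{1.2}? Is $\|\Xi\|_{s'}$ still the best constant in \eqref{1.1} when $F\in L^s(X)$ is not radial?
\vspace{0.1cm}

Call $p\in(1,\infty)$ \emph{admissible} if one of the following holds:
\begin{enumerate}
\item $\K=\R$ or $\mathbb C$;
\item $\K=\mathbb H$ and $p'\le Q/2$;
\item $\K=\mathbb O$ and $p'\le 11/3$.
\end{enumerate}
Every $p\ge2$ is admissible. Our main result compares the superlevel sets one at a time.

\begin{theorem}\label{th1.2}
Let $p$ be admissible and $\|f\|_{L^p(\partial X)}=1$. Then
\begin{equation}\label{1.3}
\big|\{|\PP_pf|>t\}\big|\le\big|\{\varphi_p>t\}\big|\qquad\text{for all }t>0.
\end{equation}
If $f=cP(x_0,\cdot)^{1/p}$ with $x_0\in X$ and $|c|=1$, equality holds for all $t$. For every other $f$, the inequality is strict for all $t\in(0,1)$.

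In particular, the best constant in \eqref{1.2} is $\|\varphi_p\|_{L^q(X)}$, and the extremals are the multiples of the functions $P(x_0,\cdot)^{1/p}$.
\end{theorem}

For example, let $\mathbb B$ be the unit ball of $\mathbb C^m$. For all $1<p<\infty$ and $q>\max(p,p')$, the constant function $1$ maximizes
\[
\int_{\mathbb B}\bigg|\int_{\partial\mathbb B}\frac{f(\zeta)\,d\zeta}{|1-\langle z,\zeta\rangle|^{2m/p'}}\bigg|^q(1-|z|^2)^{\frac{mq}{p'}-m-1}\,dz
\]
on the unit sphere of $L^p(\partial\mathbb B)$.

The case $p=2$ of the next theorem answers the second question for every $X$.

\begin{theorem}\label{th1.3}
Let $p'$ be admissible and $1<s<\min(p,p')$. For $F\in L^s(X)$ and $w\in L^p(G)$,
\begin{equation}\label{1.4}
\|F*w\|_{L^p(G)}\le\|\varphi_p\|_{L^{s'}(X)}\|F\|_{L^s(X)}\|w\|_{L^p(G)} .
\end{equation}
The operator $w\mapsto F*w$ has norm $\|\varphi_p\|_{s'}\|F\|_s$ if $F$ is a multiple of a translate of $\varphi_p^{\,s'-1}$, and only if $|F|$ has this form.
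\end{theorem}

We also determine the order of the deficit in \eqref{1.2}.

\begin{theorem}\label{th1.4}
Let $2\le p<q<\infty$. There is $c=c(X,p,q)>0$ such that, if $\|f\|_p=1$ and $T=\sup_X|\PP_pf|$, then
\begin{equation}\label{1.5}
c\,(1-T)\le\|\varphi_p\|_q^q-\|\PP_pf\|_q^q\le q\|\varphi_p\|_q^q\,(1-T).
\end{equation}
\end{theorem}

For $p=2$, the number $2(1-T)$ is the squared $L^2$ distance from $f$ to the set of normalized extremals. Thus \eqref{1.5} gives quadratic stability, and the exponent is optimal.

\begin{remark}
The inequality \eqref{1.3} extends to products of rank one spaces (Remark \ref{rm3.1}) and to the spherical complementary series (Remark \ref{rm3.2}). We do not treat irreducible spaces of higher rank, functions $F$ on $G$ without $K$-invariance, or the non-admissible exponents. For $\K\ne\R$ our results depend on the theorem of \cite{ka2}, stated below as Theorem \ref{th2.1}.
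\end{remark}

\section{Preliminaries on rank one symmetric spaces}

We refer to \cite{hel} for the standard facts in this section. Identify $\partial X$ with the unit sphere of $T_oX$, and write $x=(r,b)$ in geodesic polar coordinates. Then
\[
dx=S(r)\,dr\,db,\qquad S(r)=|\mathbb S^{n-1}|\sinh^{n-1}r\,\cosh^{d-1}r .
\]
The ball $B_r$ centered at $o$ has volume $V(r)=\int_0^rS$, and $e^{-Qr}V(r)$ has a positive limit as $r\to\infty$. Define $I:(0,\infty)\to(0,\infty)$ by $I(V(r))=S(r)$.

\begin{theorem}[Kalaj \cite{ka2}]\label{th2.1}
The isoperimetric regions of $X$ are the geodesic balls.
\end{theorem}

The case $\K=\R$ is classical. Since $X$ is homogeneous, isoperimetric regions of every volume exist \cite{mo}. Hence every bounded open set $\Omega\subset X$ with smooth boundary satisfies
\begin{equation}\label{2.1}
\mathcal H^{n-1}(\partial\Omega)\ge I(|\Omega|).
\end{equation}

Let $\beta_b$ be the Busemann function of $b\in\partial X$, normalized by $\beta_b(o)=0$. Then $|\nabla\beta_b|=1$, $\Delta\beta_b=Q$ and $P(x,b)=e^{-Q\beta_b(x)}$. Consequently
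\begin{equation}\label{2.2}
\Delta\PP_pf+\lambda\PP_pf=0,\qquad\lambda=\frac{Q^2}{pp'} .
\end{equation}
For $g\in G$, the image of $db$ under $g$ is $P(go,b)\,db$, and $P(gx,b)=P(x,g^{-1}b)P(go,b)$. It follows that
\[
\pi_p(g)f(b)=P(go,b)^{1/p}f(g^{-1}b)
\]
defines an isometric action on $L^p(\partial X)$, and that
\begin{equation}\label{2.3}
\PP_p(\pi_p(g)f)(gx)=\PP_pf(x).
\end{equation}
By H\"older's inequality,
\begin{equation}\label{2.4}
|\PP_pf(x)|\le\|f\|_p ,
\end{equation}
with equality exactly when $f$ is a multiple of $P(x,\cdot)^{1/p}$.

The function $\varphi_p$ is the unique radial solution of \eqref{2.2} with value $1$ at $o$. In particular $\varphi_p=\varphi_{p'}$, and
\begin{equation}\label{2.5}
-S(r)\varphi_p'(r)=\lambda\int_{B_r}\varphi_p\,dx>0 .
\end{equation}
Harish-Chandra's expansion gives constants $c_p>0$ such that, as $r\to\infty$,
\begin{equation}\label{2.6}
\varphi_p(r)\sim c_pe^{-Qr/p}\quad(p>2),\qquad\varphi_2(r)\sim c_2\,re^{-Qr/2}.
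\end{equation}
Thus $\varphi_p\in L^q(X)$ exactly when $q>\max(p,p')$. For bounded $f$ we have $|\PP_pf|\le\|f\|_\infty\varphi_p$. By \eqref{2.4} and density, $\PP_pf$ therefore tends to zero at infinity for every $f\in L^p(\partial X)$.

Put
\[
m(t)=|\{\varphi_p>t\}| .
\]
This function is continuous on $(0,\infty)$, strictly decreasing on $(0,1]$, and zero on $[1,\infty)$. The first lemma shows that \eqref{1.3} holds asymptotically as $t\to0$.

\begin{lemma}\label{lm2.1}
Let $p\ge2$. For every $a>0$,
\begin{equation}\label{2.7}
\lim_{t\to0}\frac{m(t/a)}{m(t)}=a^p .
\end{equation}
If $f$ is continuous and positive, then
\begin{equation}\label{2.8}
\limsup_{t\to0}\frac{|\{\PP_pf>t\}|}{m(t)}\le\int_{\partial X}f^p\,db .
\end{equation}
\end{lemma}

\begin{proof}
For small $t$, write $t=\varphi_p(r)$ and $t/a=\varphi_p(r+h)$. By \eqref{2.6}, $h\to(p/Q)\log a$ as $t\to0$. Hence $m(t/a)/m(t)=V(r+h)/V(r)\to a^p$.

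Let $\theta$ be the angle at $o$ between $b$ and $b'$. Comparison with the hyperbolic plane gives
\[
e^{\beta_{b'}(r,b)}\ge\cosh r-\sinh r\cos\theta\ge e^r\sin^2(\theta/2).
\]
For fixed $\theta_0>0$, it follows that $P((r,b),b')^{1/p'}\le Ce^{-Qr/p'}$ whenever $\theta\ge\theta_0$. By \eqref{2.6} this bound is $o(\varphi_p(r))$, also when $p=2$. The probability measures
\[
\varphi_p(r)^{-1}P((r,b),b')^{1/p'}db'
\]
therefore concentrate at $b$, and $\PP_pf(r,b)/\varphi_p(r)\to f(b)$ uniformly in $b$.

Given $\varepsilon>0$, choose $r_0$ such that $\PP_pf(r,b)\le(1+\varepsilon)f(b)\varphi_p(r)$ for $r\ge r_0$. In polar coordinates we obtain
\[
|\{\PP_pf>t\}|\le V(r_0)+\int_{\partial X}m\Big(\frac t{(1+\varepsilon)f(b)}\Big)\,db .
\]
Divide by $m(t)$ and let $t\to0$. Since $m$ is monotone and $f$ is bounded, \eqref{2.7} and dominated convergence show that the right side tends to $(1+\varepsilon)^p\int f^p\,db$. This proves \eqref{2.8}.
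\end{proof}

To reach $p<2$ we use the Knapp--Stein operator. Let $(b|b')_x$ be the Gromov product based at $x$, and put $\delta_x(b,b')=e^{-(b|b')_x}$. Up to constant factors, $\delta_o$ is the chordal distance if $\K=\R$, and is $|1-\langle b,b'\rangle|^{1/2}$ if $\K=\mathbb C$ or $\mathbb H$. The measure $db$ is Ahlfors $Q$-regular for $\delta_o$. For $1<p<2$ we may thus define
\[
A_pf(b)=\kappa_p\int_{\partial X}\delta_o(b,b')^{-2Q/p'}f(b')\,db',
\]
where $\kappa_p$ is chosen so that $A_p1=1$. Through the Cayley transform, the sharp Hardy--Littlewood--Sobolev inequalities take the following form.

\begin{theorem}[\cite{li,fl,clz1,clz2}]\label{th2.2}
If $1<p<2$ is admissible, then $\|A_pf\|_{p'}\le\|f\|_p$.
\end{theorem}

Our restrictions on $p$ are those of \cite{clz1,clz2}, where the exponent $2Q/p'$ of the kernel is at least $4$ for $\mathbb H$ and at least $12$ for $\mathbb O$. We also need the classical intertwining identity.

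\begin{lemma}\label{lm2.2}
For $1<p<2$ we have $\PP_p=\PP_{p'}A_p$ on $L^p(\partial X)$.
\end{lemma}

\begin{proof}
Moving the base point from $o$ to $x$ in the identity $A_p1=1$ gives
\[
\kappa_p\int_{\partial X}\delta_x(b,b')^{-2Q/p'}P(x,b')\,db'=1 .
\]
Moreover $2(b|b')_x=2(b|b')_o+\beta_b(x)+\beta_{b'}(x)$, that is,
\[
\delta_x(b,b')^{2Q}=P(x,b)P(x,b')\,\delta_o(b,b')^{2Q}.
\]
Together these say that $A_p\big(P(x,\cdot)^{1/p}\big)=P(x,\cdot)^{1/p'}$. Integrate against $f$ and use the symmetry of the kernel of $A_p$.
\end{proof}

The last result that we quote is Herz's majorization principle; see \cite{he,co2}.

\begin{theorem}[Herz]\label{th2.3}
Let $1<p<\infty$.
\begin{enumerate}
\item Given unit vectors $w_1\in L^p(G)$ and $w_2\in L^{p'}(G)$, there are nonnegative unit vectors $f_1\in L^p(\partial X)$ and $f_2\in L^{p'}(\partial X)$ such that, for all $g\in G$,
\[
\int_G|w_1(g^{-1}h)w_2(h)|\,dh\le\int_{\partial X}(\pi_p(g)f_1)f_2\,db .
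\]
\item If $F\ge0$ is radial, convolution by $F$ on $L^p(G)$ has norm $\int_XF\varphi_p\,dx$.
\end{enumerate}
\end{theorem}

\section{Proofs of Theorems \ref{th1.2}, \ref{th1.3} and \ref{th1.4}}

Fix $p$ and write $\varphi=\varphi_p$. For a function $u$ on $X$ tending to zero at infinity, let $u^*$ be the decreasing rearrangement of $|u|$ on $[0,\infty)$. Thus $\varphi^*(V(r))=\varphi(r)$.

The main step is a monotonicity statement. Its proof is Chiti's comparison argument for Dirichlet eigenfunctions \cite{chi}, applied to eigenfunctions on the whole space. As in \cite{ku}, the monotone quantity is then evaluated at infinity.

\begin{lemma}\label{lm3.1}
Let $u>0$ satisfy $\Delta u+\lambda u=0$ on $X$ and tend to zero at infinity. Then $R=u^*/\varphi^*$ is nondecreasing on $[0,\infty)$. If $R$ is constant on $[v_0,v_1]$ for some $v_0<v_1$, then it is constant on $[0,v_1]$.
\end{lemma}

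\begin{proof}
The function $u$ is real analytic and nonconstant. Its level sets are therefore null, and it has only finitely many critical values on each compact set $\{u\ge t\}$, $t>0$; see \cite{ss}. Hence $\mu(t)=|\{u>t\}|$ is a decreasing homeomorphism of $(0,\max u]$ onto $[0,\infty)$, with inverse $u^*$. At a regular value $t$ the coarea formula gives
\[
-\mu'(t)=\int_{\{u=t\}}\frac{d\mathcal H^{n-1}}{|\nabla u|}\in(0,\infty).
\]
So $u^*$ is continuous, and is $C^1$ outside a locally finite set. All derivatives below are taken outside that set.

Put $U(v)=\int_0^vu^*$ and $U_0(v)=\int_0^v\varphi^*$. Let $t$ be a regular value and $v=\mu(t)$. By the divergence theorem,
\[
\int_{\{u=t\}}|\nabla u|\,d\mathcal H^{n-1}=\lambda\int_{\{u>t\}}u\,dx=\lambda U(v).
\]
Now \eqref{2.1} and the Cauchy--Schwarz inequality yield $I(v)^2\le-\lambda U(v)\mu'(t)$. Combining this with \eqref{2.5}, we have
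\begin{equation}\label{3.1}
-(u^*)'\le\frac{\lambda U}{I^2},\qquad-(\varphi^*)'=\frac{\lambda U_0}{I^2}.
\end{equation}

Consider $W=u^*U_0-\varphi^*U$. It is continuous, $W(0)=0$, and \eqref{3.1} gives
\[
W'=(u^*)'U_0-(\varphi^*)'U\ge0 .
\]
Thus $W$ is nonnegative and nondecreasing. Using \eqref{3.1} once more,
\begin{equation}\label{3.2}
(\log R)'\ge\frac\lambda{I^2}\Big(\frac{U_0}{\varphi^*}-\frac U{u^*}\Big)=\frac{\lambda W}{I^2u^*\varphi^*}\ge0 .
\end{equation}
This proves the first assertion.

If $R$ is constant on $[v_0,v_1]$, then $W=0$ there by \eqref{3.2}. Since $W$ is monotone, it vanishes on $[0,v_1]$. But $(U/U_0)'=W/U_0^2$, so $U$ is a constant multiple of $U_0$ on $[0,v_1]$. Differentiation proves the second assertion.
\end{proof}

\begin{lemma}\label{lm3.2}
Let $p\ge2$, $f\ge0$ and $\|f\|_p=1$, and put $u=\PP_pf$. Then $|\{u>t\}|\le m(t)$ for all $t>0$. If equality holds for some $t\in(0,1)$, then $f=P(x_0,\cdot)^{1/p}$ for some $x_0\in X$.
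\end{lemma}

\begin{proof}
The inequality is equivalent to $u^*\le\varphi^*$. Assume first that $f$ is continuous and positive, and suppose that $R(v_0)=a>1$ for some $v_0$. By Lemma \ref{lm3.1}, $u^*\ge a\varphi^*$ on $[v_0,\infty)$. Hence $|\{u>t\}|\ge m(t/a)$ for all small $t$, and \eqref{2.7} gives
\[
\liminf_{t\to0}\frac{|\{u>t\}|}{m(t)}\ge a^p>1 .
\]
This contradicts \eqref{2.8}.

In general, choose positive continuous functions $f_j\to f$ in $L^p$ with $\|f_j\|_p=1$. By \eqref{2.4}, $\PP_pf_j\to u$ uniformly. Fatou's lemma then gives
\[
|\{u>t\}|\le\liminf_{j\to\infty}|\{\PP_pf_j>t\}|\le m(t).
\]

Suppose that equality holds for some $t\in(0,1)$. Then $R(m(t))=1$. Since $R$ is nondecreasing and at most $1$, it equals $1$ on $[m(t),\infty)$. The second part of Lemma \ref{lm3.1} gives $R(0)=1$. Thus $u(x_0)=1$ for some $x_0$, and the case of equality in \eqref{2.4} identifies $f$.
\end{proof}

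\begin{proof}[\textbf{Proof of Theorem \ref{th1.2}}]
If $f=cP(x_0,\cdot)^{1/p}$ with $|c|=1$, then $|\PP_pf|$ is a translate of $\varphi$ by \eqref{2.3}. So equality holds in \eqref{1.3} for all $t$.

Let $p\ge2$. Since $|\PP_pf|\le u:=\PP_p|f|$, Lemma \ref{lm3.2} implies \eqref{1.3}. Suppose that equality holds for some $t\in(0,1)$. The same lemma gives $|f|=P(x_0,\cdot)^{1/p}$, so $\{u>t\}$ is a ball of volume $m(t)$. If $f/|f|$ were not constant almost everywhere, we would have $|\PP_pf|<u$ at every point. Then $|\PP_pf|<t$ near the boundary of this ball, and $|\{|\PP_pf|>t\}|<m(t)$, a contradiction. Hence $f=cP(x_0,\cdot)^{1/p}$.

Now let $p<2$ be admissible, and put $h=A_pf$ and $a=\|h\|_{p'}$. By Lemma \ref{lm2.2} and Theorem \ref{th2.2}, $\PP_pf=\PP_{p'}h$ and $a\le1$. We may assume $a>0$. Since $p'>2$ and $\varphi_{p'}=\varphi_p$, the case already proved gives
\[
|\{|\PP_pf|>t\}|\le m(t/a)\le m(t).
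\]
If equality holds throughout for some $t\in(0,1)$, then $a=1$ and $|\PP_pf|$ is a translate of $\varphi$. In particular $|\PP_pf(x_0)|=1$ for some $x_0$. The case of equality in \eqref{2.4} shows that $f=cP(x_0,\cdot)^{1/p}$.

The assertions about \eqref{1.2} follow on integrating \eqref{1.3} against $qt^{q-1}dt$.
\end{proof}

\begin{remark}\label{rm3.1}
Inequality \eqref{1.3} holds for the product Poisson transform on a finite product of rank one spaces, provided $p$ is admissible for each factor. By induction, write the product as $X_1\times X_2$, where $X_1$ has rank one and \eqref{1.3} is known for $X_2$. Put $h(b_2)=\|f(\cdot,b_2)\|_p$, so that $\|h\|_p=1$. For fixed $x_2$, Minkowski's inequality bounds the $L^p(db_1)$ norm of the partial transform of $f$ by $\PP^{(2)}_ph(x_2)$. Hence
\begin{align*}
|\{|\PP_pf|>t\}|&\le\int_{X_2}m_1\Big(\frac t{\PP_p^{(2)}h(x_2)}\Big)dx_2\\
&\le\int_{X_2}m_1\Big(\frac t{\varphi_p^{(2)}(x_2)}\Big)dx_2=|\{\varphi_p^{(1)}\varphi_p^{(2)}>t\}| .
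\end{align*}
Here $m_1$ is the function $m$ for $X_1$. The second step uses \eqref{1.3} on $X_2$ and the fact that $a\mapsto m_1(t/a)$ is nondecreasing.
\end{remark}

\begin{remark}\label{rm3.2}
The admissible exponents $p<2$ are those for which $A_p$ is positive semidefinite \cite{ko}. The representations $\pi_p$, with the inner products $(f,h)=\int(A_pf)\bar h\,db$, then give the spherical complementary series of $G$. By Lemma \ref{lm2.2}, $(f,\pi_p(g)1)=\PP_{p'}A_pf(go)$. Theorem \ref{th2.2} and the Cauchy--Schwarz inequality give $\|A_pf\|_{p'}^2\le(f,f)$. Therefore, if $(f,f)=1$,
\[
\big|\{g\in G:|(f,\pi_p(g)1)|>t\}\big|\le m(t)\qquad\text{for all }t>0.
\]
By Fatou's lemma this extends to all unit vectors in the completion. It is an analogue, for the complementary series, of the Wehrl-type inequalities considered by Lieb and Solovej \cite{ls} for the discrete series of $SU(1,1)$.
\end{remark}

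\begin{proof}[\textbf{Proof of Theorem \ref{th1.3}}]
Define
\[
\widehat F(b)=\int_X|F(x)|P(x,b)^{1/p}dx .
\]
Let $f\ge0$ and $\|f\|_{p'}=1$. By H\"older's inequality and Theorem \ref{th1.2} for the exponent $p'$,
\begin{equation}\label{3.3}
\int_{\partial X}\widehat Ff\,db=\int_X|F|\,\PP_{p'}f\,dx\le\|F\|_s\|\PP_{p'}f\|_{s'}\le\|F\|_s\|\varphi\|_{s'} .
\end{equation}
Thus $\|\widehat F\|_p\le\|F\|_s\|\varphi\|_{s'}$.

Let $w_1,w_2,f_1,f_2$ be as in Theorem \ref{th2.3}(1). Then
\[
\bigg|\int_G(F*w_1)w_2\,dh\bigg|\le\int_G|F(go)|\int_{\partial X}(\pi_p(g)f_1)f_2\,db\,dg .
\]
Replace $g$ by $gk$ and average over $k\in K$. This replaces $f_1$ by the constant $\int f_1\,db\le1$. Since $\pi_p(g)1=P(go,\cdot)^{1/p}$, the right side is at most $\int\widehat Ff_2\,db$. So convolution by $F$ has norm at most $\|\widehat F\|_p$, and \eqref{1.4} follows.

For $F=\varphi^{s'-1}$, Theorem \ref{th2.3}(2) shows that the norm is $\int\varphi^{s'}dx=\|\varphi\|_{s'}\|F\|_s$. Translating $F$ does not change it.

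Conversely, suppose that $F\ne0$ and that the norm equals $\|\varphi\|_{s'}\|F\|_s$. Then so does $\|\widehat F\|_p$. Both inequalities in \eqref{3.3} are therefore equalities for $f=(\widehat F/\|\widehat F\|_p)^{p-1}$. By Theorem \ref{th1.2}, $\PP_{p'}f$ is a translate of $\varphi$. By the case of equality in H\"older's inequality, $|F|$ is proportional to $(\PP_{p'}f)^{s'-1}$.
\end{proof}

For the last theorem we combine \eqref{1.3} with an expansion at a maximum point. This strategy was used for the short-time Fourier transform by G\'omez, Guerra, Ramos and Tilli \cite{ggrt}.

\begin{proof}[\textbf{Proof of Theorem \ref{th1.4}}]
Put $u=\PP_pf$. By \eqref{2.3}, after a translation and a change of phase we may assume that $u(o)=\int f\,db=T$. Write
\[
u=T\varphi+w,\qquad w=\PP_p(f-T).
\]
The function $w$ has mean zero on every sphere centered at $o$. Hence $\int u\varphi^{q-1}dx=T\int\varphi^qdx$, and H\"older's inequality gives $\|u\|_q\ge T\|\varphi\|_q$. Since $1-T^q\le q(1-T)$, the upper bound in \eqref{1.5} follows.

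For the lower bound put $\varepsilon=\sqrt{1-T}$ and
\[
D=\|\varphi\|_q^q-\|u\|_q^q=\int_0^\infty\big((\varphi^*)^q-(u^*)^q\big)\,dv .
\]
By Theorem \ref{th1.2}, $u^*\le\min(T,\varphi^*)$, and so $D\ge\int_X(\varphi^q-T^q)_+dx$. This proves the lower bound when $\varepsilon$ is bounded away from zero. It remains to treat small $\varepsilon$, and in particular we assume $T\ge1/2$.

Since $p\ge2$,
\[
\|f-T\|_2^2=\|f\|_2^2-T^2\le1-T^2\le2\varepsilon^2 .
\]
The Poisson kernel is smooth, so $\|w\|_{C^2(B_1)}\le C\varepsilon$. Here and below $C$ depends only on $X$ and $p$. We have $w(o)=0$. Also $\nabla\re w(o)=0$, because $\re u$ is maximal at $o$. With $\rho$ denoting the distance to $o$, it follows that
\[
|w|\le C\varepsilon\rho,\qquad|\re w|\le C\varepsilon\rho^2\qquad\text{on }B_1 .
\]
For small $\varepsilon$ we have $\re u\ge\varphi(1)/4$ on $B_1$, and therefore
\begin{equation}\label{3.4}
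|u|\le T\varphi+\re w+C\varepsilon^2\rho^2\qquad\text{on }B_1 .
\end{equation}

We also need to know that $w$ is small on all of $X$. Clarkson's inequality gives
\[
\Big\|\frac{f-1}2\Big\|_p^p\le1-\Big\|\frac{f+1}2\Big\|_p^p\le1-\Big(\frac{1+T}2\Big)^p .
\]
By \eqref{2.4}, $\sup_X|w|\le\|f-T\|_p$ thus tends to zero with $\varepsilon$, uniformly in $f$.

Let $r\in(0,1/2)$, to be fixed below, and put $\tau=T\varphi(r)$ and $a=T\varphi-\tau$. If $\varepsilon$ is small in terms of $r$, then $|u|\le\tau$ outside $B_{2r}$. By \eqref{3.4},
\begin{align}
\int_0^{V(r)}u^*dv&\le\tau V(r)+\int_{B_{2r}}(|u|-\tau)_+dx\nonumber\\
&\le\tau V(r)+\int_{B_{2r}}(a+\re w)_+dx+C\varepsilon^2r^{n+2}.\label{3.5}
\end{align}
Apply, with $y=\re w$, the elementary inequality
\[
(a+y)_+\le a_++y\,\mathbf 1_{\{a>0\}}+|y|\,\mathbf 1_{\{|a|\le|y|\}} .
\]
Since $\{a>0\}=B_r$, the first term integrates to $T\int_{B_r}\varphi\,dx-\tau V(r)$ and the second to zero. By \eqref{2.5}, $-\varphi'(\rho)\ge\rho/C$ on $[0,1]$, so $|a|\ge|\rho^2-r^2|/C$ on $B_{2r}$. Within $B_{2r}$ the third term is therefore supported in $\{|\rho-r|\le C\varepsilon r\}$, a set of volume at most $C\varepsilon r^n$. Its integral is at most $C\varepsilon^2r^{n+2}$. Thus \eqref{3.5} becomes
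\[
\int_0^{V(r)}(\varphi^*-u^*)\,dv\ge\varepsilon^2\Big(\int_{B_r}\varphi\,dx-Cr^{n+2}\Big).
\]
Fix $r$ so small that the expression in parentheses is a positive number $c_0$. Since $0\le u^*\le\varphi^*$, we conclude that
\[
D\ge\varphi(r)^{q-1}\int_0^{V(r)}(\varphi^*-u^*)\,dv\ge c_0\,\varphi(r)^{q-1}(1-T)
\]
for all sufficiently small $\varepsilon$. This proves the lower bound in \eqref{1.5}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ch} S. Chen, A new family of sharp conformally invariant integral inequalities, Int. Math. Res. Not. (2014), 1205--1220.

\bibitem{chi} G. Chiti, A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators, Z. Angew. Math. Phys. 33 (1982), 143--148.

\bibitem{clz1} M. Christ, H. Liu, A. Zhang, Sharp Hardy--Littlewood--Sobolev inequalities on quaternionic Heisenberg groups, Nonlinear Anal. 130 (2016), 361--395.

\bibitem{clz2} M. Christ, H. Liu, A. Zhang, Sharp Hardy--Littlewood--Sobolev inequalities on the octonionic Heisenberg group, Calc. Var. Partial Differential Equations 55 (2016), Art. 11.

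\bibitem{co1} M. Cowling, The Kunze--Stein phenomenon, Ann. of Math. 107 (1978), 209--234.

\bibitem{co2} M. Cowling, Herz's ``principe de majoration'' and the Kunze--Stein phenomenon, in: Harmonic Analysis and Number Theory, CMS Conf. Proc. 21, Amer. Math. Soc., 1997, 73--88.

\bibitem{dgz} J. Dou, Q. Guo, M. Zhu, Subcritical approach to sharp Hardy--Littlewood--Sobolev type inequalities on the upper half space, Adv. Math. 312 (2017), 1--45.

\bibitem{fl} R. L. Frank, E. H. Lieb, Sharp constants in several inequalities on the Heisenberg group, Ann. of Math. 176 (2012), 349--381.

\bibitem{gl} M. Gluck, Subcritical approach to conformally invariant extension operators on the upper half space, J. Funct. Anal. 278 (2020), 108082.

\bibitem{ggrt} J. G\'omez, A. Guerra, J. P. G. Ramos, P. Tilli, Stability of the Faber--Krahn inequality for the short-time Fourier transform, Invent. Math. 236 (2024), 779--836.

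\bibitem{hwy} F. Hang, X. Wang, X. Yan, Sharp integral inequalities for harmonic functions, Comm. Pure Appl. Math. 61 (2008), 54--95.

\bibitem{hel} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.

\bibitem{he} C. Herz, Sur le ph\'enom\`ene de Kunze--Stein, C. R. Acad. Sci. Paris S\'er. A 271 (1970), 491--493.

\bibitem{ka1} D. Kalaj, Contraction property of certain classes of log-$\mathcal M$-subharmonic functions in the unit ball, J. Funct. Anal. 286 (2024), 110203.

\bibitem{ka2} D. Kalaj, The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact type, preprint (2026), arXiv:2607.20055.

\bibitem{ko} B. Kostant, On the existence and irreducibility of certain series of representations, Bull. Amer. Math. Soc. 75 (1969), 627--642.

\bibitem{ku} A. Kulikov, Functionals with extrema at reproducing kernels, Geom. Funct. Anal. 32 (2022), 938--949.

\bibitem{ks} R. A. Kunze, E. M. Stein, Uniformly bounded representations and harmonic analysis of the $2\times2$ real unimodular group, Amer. J. Math. 82 (1960), 1--62.

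\bibitem{li} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{ls} E. H. Lieb, J. P. Solovej, Wehrl-type coherent state entropy inequalities for $SU(1,1)$ and its $AX+B$ subgroup, in: Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021, 301--314.

\bibitem{mo} F. Morgan, Geometric Measure Theory: A Beginner's Guide, 5th ed., Academic Press, 2016.

\bibitem{nt} F. Nicola, P. Tilli, The Faber--Krahn inequality for the short-time Fourier transform, Invent. Math. 230 (2022), 1--30.

\bibitem{ss} J. Sou\v cek, V. Sou\v cek, Morse--Sard theorem for real-analytic functions, Comment. Math. Univ. Carolinae 13 (1972), 45--51.

\end{thebibliography}

\end{document}
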